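\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Quotients of symplectic fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum classified the quotients of fake projective planes by groups of
automorphisms. Recently, Chen showed that a pseudofree symplectic action of odd
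prime order on a symplectic fake projective plane has order $3$, $5$, $7$,
$11$, $13$ or $19$.

Let $G$ be any finite group of symplectomorphisms of a symplectic fake
projective plane $X$. We prove the sharp bound $|G|\le 21$. If $G\ne\{1\}$, we
show that $X/G$ and its minimal resolution are of one of seven types. Four are
the types found by Keum, and they cover all groups of composite order. The
other three have order $5$, $7$ and $11$, and their existence is left open.
\end{abstract}
\maketitle

\section{Introduction}

A fake projective plane is a complex surface of general type with the Betti
numbers of $\bbC\bbP^2$. By the arithmetic classification of Prasad and Yeung
\cite{PY} and Cartwright and Steger \cite{CS}, the nontrivial groups acting
holomorphically on such surfaces are $\bbZ/3\bbZ$, $\bbZ/7\bbZ$,
$(\bbZ/3\bbZ)^2$ and the non-abelian group $7:3$ of order $21$. Starting from
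this list, Keum \cite[Theorem 1.1, Corollaries 1.2 and 1.3]{K} determined the
singularities of the quotients, proved that their minimal resolutions are
minimal surfaces, and found their Kodaira dimensions.

A \emph{symplectic fake projective plane} is a closed connected symplectic
$4$-manifold $(X,\omega)$ with $b_1=0$, $b_2=1$ and $K_X\cdot[\omega]>0$.
Every fake projective plane is an example, and its automorphisms preserve the
K\"ahler--Einstein form. A symplectic exotic $\bbC\bbP^2$ would be another
example. In this generality one has no uniformization, no arithmetic and no
Bogomolov--Miyaoka--Yau inequality, all of which are used in \cite{K}.

The closest earlier result is due to Chen \cite[Theorem 1.3]{C2}. He assumes
that the group has odd prime order $p$ and that its fixed points are isolated.
He proves that $p\in\{3,5,7,11,13,19\}$ and that the action falls into one of
twelve cases. In three of these the local representations are not those of a
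linear action on $\bbC\bbP^2$.

We make no assumption on the finite group or on its fixed loci, and obtain the
following:

\begin{theorem}\label{main}
Let $G\neq\{1\}$ be a finite group of symplectomorphisms of a symplectic fake
projective plane $X$. Then each nontrivial element of $G$ has exactly $3$ fixed
points. Put $Z=X/G$, and let $\nu:Y\to Z$ be the minimal symplectic resolution.
Then one of the following holds.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|r|l}
 & G & \text{singular points of } Z & K_Y^2 & Y\\ \hline
(1)&\bbZ/3\bbZ & 3\times\frac13(1,2) & 3 & \text{minimal, }\kappa=2\\
(2)&\bbZ/7\bbZ & 3\times\frac17(1,3) & 0 & \text{minimal, }\kappa=1\\
(3)&(\bbZ/3\bbZ)^2 & 4\times\frac13(1,2) & 1 & \text{minimal, }\kappa=2\\
(4)&7:3 & 3\times\frac13(1,2),\ \frac17(1,3) & 0 & \text{minimal, }\kappa=1\\ \hline
(5)&\bbZ/5\bbZ & 2\times\frac15(1,2),\ \frac15(1,4) & 1 & \text{minimal, }\kappa=2\\
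(6)&\bbZ/7\bbZ & 2\times\frac17(1,2),\ \frac17(1,6) & -1 & \text{rational, or }\kappa=0\\
(7)&\bbZ/11\bbZ & \frac1{11}(1,3),\ \frac1{11}(1,5),\ \frac1{11}(1,7) & -2 & \text{rational}
\end{array}$$
If $G$ is cyclic, its complex representations on the tangent spaces at the
three fixed points are those of a linear action on $\bbC\bbP^2$.
\end{theorem}

Cases (1)--(4) are those of \cite{K}, and all four are realized by holomorphic
actions. Hence the next statement cannot be improved.

\begin{corollary}\label{cor1}
A finite group of symplectomorphisms of a symplectic fake projective plane has
odd order at most $21$. If the order is composite, the group is
$(\bbZ/3\bbZ)^2$ or $7:3$, and the quotient has the same singularities as in
the holomorphic case.
\end{corollary}

\begin{corollary}\label{cor2}
No symplectic fake projective plane has a symplectomorphism of order $13$ or
$19$. Cases \textup{(3)(iii), (4)(i), (5)(i), (5)(ii)} and \textup{(6)} of
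\cite[Theorem 1.3]{C2} do not occur.
\end{corollary}

For the homotopy types of the known examples, the list can be made exact.

\begin{corollary}\label{cor3}
If $X$ is homotopy equivalent to a complex fake projective plane, then only
cases \textup{(1)--(4)} are possible, whatever the symplectic form.
\end{corollary}

The proof uses both orientations of $X$. With the opposite orientation $X$ is
negative definite, and the equivariant Donaldson theorem, in the form given by
Baraglia \cite{B1}, forces the equivariant index of every line bundle of degree
$1$ or $2$ to vanish. This determines the shape of the fixed point data, and it
excludes generic pseudoholomorphic curves of degree $1$ or $2$ on $Y$. With the
symplectic orientation, Taubes' theorem gives a curve of degree $4$ when $G$ is
cyclic. Its degree is too small for it to break up, and the adjunction formula
gives $K_Y^2\ge-2$.

The use of Taubes' theorem with a generic almost complex structure follows
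\cite{C2}, where it is applied to the class $2K_X$. For pseudofree actions of
odd prime order, linearity of the rotation numbers up to sign goes back to
Edmonds and Ewing \cite{EE}. Gauge theory was used to study the weights of
cyclic actions on definite manifolds in \cite{HT} and \cite{B2}, under
hypotheses on $\pi_1$ or $H_1$ which we do not make. Donaldson's theorem is
applied in \cite{JP} to symplectic $\bbQ$-homology projective planes with
rational double points.

Two things are not achieved here. We have neither excluded nor realized cases
(5)--(7) in general. Also, in cases (2) and (4) we do not construct an elliptic
fibration on $Y$, so the statements of \cite{K} on its fibres are not extended.

\bigskip
{\bf Notation}

\medskip\noindent
$e(M)$ : the Euler number of $M$.\\
$l$ : the generator of $H^2(X,\bbZ)/\text{torsion}$ with $l\cdot[\omega]>0$.\\
$\deg E=c_1(E)\cdot l$ : the degree of a complex line bundle $E$ on $X$.\\
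$G$-line bundle : a smooth complex line bundle with a lift of the action.\\
$\calO$ : the trivial $G$-line bundle.\\
$[b_1,\dots,b_k]$ : a chain of spheres of self-intersections
$-b_1,\dots,-b_k$.\\
$\frac1n(1,q)$ : the cyclic quotient singularity whose chain is given by the
Hirzebruch--Jung continued fraction of $n/q$.\\
minimal : containing no symplectic sphere of self-intersection $-1$.\\
$\kappa$ : the symplectic Kodaira dimension \cite{Li}. For a minimal model with
$K^2\ge0$ and $K\cdot[\omega]\ge0$, it is $0$, $1$ or $2$ according as none,
one or both of these numbers are positive.

\medskip
\section{Preliminary Results}

Throughout, $X$ and $G$ are as in Theorem \ref{main}. We have $l^2=1$ and
$K_X^2=9$, so $\deg K_X=3$. The group $G$ acts trivially on $H^*(X,\bbQ)$. We
fix a $G$-invariant almost complex structure compatible with $\omega$. The
fixed locus of an element $\sigma\ne1$ is then a disjoint union of points and
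smooth pseudoholomorphic curves, and $e(X^\sigma)=3$ by the topological
Lefschetz formula.

For a $G$-line bundle $E$ of degree $d$, let $\chi_G(E)$ be the equivariant
index of the spin$^c$ Dirac operator
$$\Omega^{0,0}(E)\oplus\Omega^{0,2}(E)\longrightarrow\Omega^{0,1}(E).$$
It is a virtual representation of $G$ of dimension $(d-1)(d-2)/2$, and we
identify it with its character. By \cite{AS}, for $\sigma\neq1$,
\begin{equation}\label{lef}
\chi_G(E)(\sigma)=\sum_F\mu_F(E),
\end{equation}
where $F$ runs over the components of $X^\sigma$ and the terms are as follows.
Let $\lambda$ be the eigenvalue of $\sigma$ on $E|_F$. If $F$ is a point $P$,
and $\alpha,\beta$ are the eigenvalues on $T_P^*X$, then
\begin{equation}\label{lefP}
\mu_P(E)=\frac{\lambda}{(1-\alpha)(1-\beta)}.
\end{equation}
If $F$ is a curve $C$ of class $ml$, then $m\ge1$ and $e(C)=-m(m+3)$. With $s$
the eigenvalue on the conormal bundle,
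\begin{equation}\label{lefC}
\begin{aligned}
\mu_C(E)&=\lambda\Big\{\frac{dm+e(C)/2}{1-s}-\frac{sm^2}{(1-s)^2}\Big\}\\
&=\lambda m\,\frac{(2d-3)(1-s)-m(1+s)}{2(1-s)^2}.
\end{aligned}
\end{equation}

We need the following equivariant form of Donaldson's theorem.

\begin{theorem}[see \cite{B1}]\label{don}
Let $M$ be a closed connected oriented $4$-manifold with $b_1=b^+=0$. Suppose
that a finite cyclic group $H$ acts smoothly on $M$, and that the action lifts
to a spin$^c$ structure. Then every character of $H$ has multiplicity $\le0$ in
the index of the Dirac operator.
\end{theorem}

\begin{proof}
We recall the argument, since we also use it for composite orders. After
twisting the lift, it is enough to treat the trivial character. A finite
dimensional approximation of the monopole map \cite{BF}, \cite{B1} is an
$S^1\times H$-map of one-point compactifications
$(V\oplus W)^+\to(V'\oplus W')^+$. Here $S^1$ acts by scalars on $V,V'$ and
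trivially on $W,W'$, and $V-V'$ is the index. Since $b_1=b^+=0$, the map
$W^+\to W'^+$ is induced by a linear isomorphism. Restriction to the $H$-fixed
sets gives an $S^1$-map which has degree $\pm1$ on the $S^1$-fixed spheres. By
the Borsuk--Ulam theorem for $S^1$, this forces $\dim V^H\le\dim V'^H$.
\end{proof}

\begin{proposition}\label{pos}
Let $E$ be a $G$-line bundle on $X$.
\begin{enumerate}
\item[(1)] If $G$ is cyclic, $\chi_G(E)$ is an actual representation.
\item[(2)] If $\deg E=1$ or $2$, then $\chi_G(E)=0$.
\item[(3)] $\chi_G(\calO)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Reversing the orientation of $X$ gives a manifold with $b^+=0$. It exchanges
the two half-spinor bundles, and so changes the sign of the index. Thus (1)
follows from Theorem \ref{don}.

The identities (2) and (3) may be checked on cyclic subgroups. In (2) the
representation has dimension $0$. For (3), recall that the real operator
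$d^*\oplus d^+:\Omega^1\to\Omega^0\oplus\Omega^+$ has, up to isomorphism, the
symbol of the adjoint Dirac operator
$\Omega^{0,1}\to\Omega^{0,0}\oplus\Omega^{0,2}$. Hence
$$\chi_G(\calO)+\overline{\chi_G(\calO)}=H^0(X)-H^1(X)+H^+(X)=2.$$
By (1), $\chi_G(\calO)$ is a representation of dimension $1$, so it is trivial.
\end{proof}

In \cite{K}, fixed curves are excluded by the orbifold
Bogomolov--Miyaoka--Yau inequality. We use torsion line bundles instead.

\begin{proposition}\label{three}
Every $\sigma\neq1$ in $G$ has exactly $3$ fixed points.
\end{proposition}

\begin{proof}
Since $e(X^\sigma)=3$, it suffices to show that $\sigma$ fixes no curve. We may
assume that $G=\langle\sigma\rangle$ has prime order $p$. Suppose that a curve
$C$ of class $ml$ is fixed. Two curves on $X$ have positive intersection
number, so the rest of $X^\sigma$ consists of isolated points $P_1,\dots,P_r$,
with
$$r=3-e(C)=m^2+3m+3.$$

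\medskip
(1) We claim that $m\ge3$. Consider the $G$-line bundle $\calO(C)$. It has
degree $m$, and its eigenvalue is $s^{-1}$ on $C$ and $1$ at each $P_i$. By
\eqref{lef}--\eqref{lefC},
$$\chi_G(\calO(C))(\sigma)-\chi_G(\calO)(\sigma)=\frac{m(m-3)}{2s}.$$
For $m=1$ or $2$, Proposition \ref{pos} turns this into $-1=-s^{-1}$, which is
false.

\medskip
(2) Assume that $p=3$. The real part of $\mu_{P_i}(\calO)$ is $\frac16$ or
$\frac13$, and that of $\mu_C(\calO)$ is $\frac{m^2}{12}-\frac{3m}4$. Hence
$$1=\chi_G(\calO)(\sigma)\ge\frac r6+\frac{m^2}{12}-\frac{3m}{4}
=\frac{m^2-m+2}{4}.$$
This gives $m\le2$, contrary to (1).

\medskip
(3) Assume that $p\ne3$. The tensor product of the $p$ translates of a line
bundle of degree $1$ is a $G$-line bundle of degree $p$. Combining it with
$K_X$, we get a $G$-line bundle $L$ of degree $1$.

Let $A$ be the group of $G$-line bundles of degree $0$. Each of the $r+1$
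components $F$ of $X^\sigma$ defines a character $w_F:A\to\bbC^*$, namely the
eigenvalue of $\sigma$ over $F$. We show that at least $(r+1)/2$ of these
characters are distinct.

Remove small invariant open balls around the $P_i$, and let $M$ be the quotient
of what is left. It is a compact oriented topological $4$-manifold with
$b_1=0$ and $b_2=1$. Its boundary consists of $r$ lens spaces, so
$H^2(\partial M,\bbZ)=(\bbZ/p\bbZ)^r$. Let $I$ and $I_0$ be the images in this
group of $H^2(M,\bbZ)$ and of its torsion subgroup. By duality, $I$ is
isomorphic to the kernel of $H_1(\partial M)\to H_1(M)$. On the other hand,
$I_0$ is the image of
$$\Hom(H_1(M),\bbQ/\bbZ)\to\Hom(H_1(\partial M),\bbQ/\bbZ).$$
Therefore $\dim I+\dim I_0=r$. As $I/I_0$ is cyclic, $\dim I_0\ge(r-1)/2$.

A torsion line bundle on $M$ pulls back and extends to an element of $A$. Its
eigenvalue on $C$ is $1$, and its eigenvalues at the $P_i$ are given by its
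class in $I_0$. The group $A$ also contains the twists of $\calO$ by the
characters of $G$. So the image of $(w_F)_F$ has dimension at least $(r+1)/2$
over $\bbZ/p\bbZ$, and there are at least that many distinct $w_F$.

By Proposition \ref{pos}(2), for all $\eta\in A$,
$$0=\chi_G(L\otimes\eta)(\sigma)=\sum_F\mu_F(L)\,w_F(\eta).$$
Sort the components into classes according to $w_F$. Distinct characters are
linearly independent, so the $\mu_F(L)$ add up to zero in each class. No
$\mu_F(L)$ vanishes, by \eqref{lefP} and \eqref{lefC}. Thus each class has at
least two members, and by the count above exactly two. In particular
$\mu_C(L)=-\mu_{P_i}(L)$ for some $i$, that is,
$$m\cdot\frac{(m+1)+(m-1)s}{2}=\xi\,\frac{(1-s)^2}{(1-\alpha)(1-\beta)}$$
with $\xi^p=1$. The norm of the right side, from the $p$-th cyclotomic field to
$\bbQ$, is $\pm1$. Every conjugate of the left side has absolute value at least
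$m$. So $m=1$, again contrary to (1).
\end{proof}

\begin{corollary}\label{odd}
The order of $G$ is odd, and the stabilizer of every point is cyclic.
\end{corollary}

\begin{proof}
For an involution, \eqref{lef} would give $1=\frac34$. A stabilizer is thus a
subgroup of $\mathrm U(2)$ of odd order, hence diagonalizable. It acts freely
outside the origin, so it embeds in $\bbC^*$.
\end{proof}

We now turn to the resolution (see \cite{CFM}, \cite{C1}). Choose disjoint
equivariant closed Darboux balls around the points with nontrivial stabilizer.
Let $\nu:Y\to Z$ be obtained by replacing their quotients with the minimal
complex resolutions. Let $U\subset Y$ be the union of the resolved pieces, let
$\Sigma\subset U$ be the exceptional set, and let $N$ be the number of curves
in $\Sigma$. Then $b_1(Y)=0$, $b^+(Y)=1$ and $b^-(Y)=N$, so
\begin{equation}\label{noether}
K_Y^2=9-N.
\end{equation}
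Note that $K_Y$ is nonnegative on each curve of $\Sigma$.

In each ball replace the potential $|z|^2$ of $\omega$ by $\varphi(|z|^2)$,
where $\varphi$ is smooth, convex, constant near $0$, and the identity outside
a small interval. This gives a closed form $\omega_0$ on $Y$, which equals
$\omega$ outside $U$, is semipositive on $U$, and vanishes near $\Sigma$. The
symplectic form on $Y$ is $\omega_Y=\omega_0+\epsilon\tau$ for small
$\epsilon>0$. Here $\tau$ is a closed $(1,1)$-form supported in the interior of
$U$ and positive where $\omega_0$ degenerates. The classes $[\omega_0]$ and
$[\omega_Y]$ lie in the same component of $\{x^2>0\}\subset H^2(Y,\bbR)$, which
we call the positive cone.

\begin{definition}
Let $D\in H^2(Y,\bbZ)$. Restrict the corresponding line bundle to
$Y\setminus\Sigma$, pull it back, and extend it over the missing points of $X$.
We denote the resulting $G$-line bundle by $E(D)$, and put
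$$\deg D=\deg E(D),\qquad \chi(D)=1+\tfrac12(D^2-K_Y\cdot D).$$
\end{definition}

The extension exists and is unique, because line bundles on a lens space
correspond to characters of its fundamental group and its $H^1$ is zero. We
have $E(K_Y)=K_X$, and $E(D)=\calO$ if $D$ is supported on $\Sigma$. Write
$D=\overline D+\sum_zD_z$ in $H^2(Y,\bbQ)$, where $D_z$ is a combination of the
curves over the singular point $z$, and $\overline D$ is orthogonal to
$\Sigma$. Then
\begin{equation}\label{bar}
\overline D\cdot\overline{D'}=\frac{\deg D\,\deg D'}{|G|},
\end{equation}
and $D\cdot[\omega_0]$ is a fixed positive multiple of $\deg D$.

\begin{lemma}\label{compare}
$\chi(D)$ is at most the multiplicity of the trivial representation in
$\chi_G(E(D))$.
\end{lemma}

\begin{proof}
Let $d=\deg D$. Average \eqref{lef} over $G$ and subtract the same expression
for $\calO$. By Proposition \ref{pos}(3), the multiplicity equals
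$$1+\frac{d^2-3d}{2|G|}+\sum_z\delta_z,\qquad
\delta_z=\frac1{|G_z|}\sum_{1\ne\sigma\in G_z}
\frac{\lambda(\sigma)-1}{(1-\alpha(\sigma))(1-\beta(\sigma))},$$
where $G_z$ is the stabilizer of a point over $z$. By \eqref{bar}, it exceeds
$\chi(D)$ by $\sum_z\varepsilon_z$, where
$\varepsilon_z=\delta_z-\frac12(D_z^2-K_Y\cdot D_z)$. The intersection numbers
of $D$ with the chain over $z$ determine $D$ near that chain. So
$\varepsilon_z$ depends only on these numbers and on the singularity.

We may therefore compute $\varepsilon_z$ on a projective toric surface $S$
which has this singularity and no other. Let $f:S'\to S$ be its minimal
resolution. The chain and an adjacent toric curve generate all possible
intersection numbers with the chain. So there is an invertible sheaf
$\mathcal M$ on $S'$ with the same ones as $D$. The orbifold Riemann--Roch
theorem \cite{Ka} on $S$ and the usual one on $S'$ give
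\begin{align*}
\varepsilon_z&=\chi(S,(f_*\mathcal M)^{**})-\chi(S',\mathcal M)\\
&=\operatorname{length}\big((f_*\mathcal M)^{**}/f_*\mathcal M\big)
+\operatorname{length}R^1f_*\mathcal M\ \ge0.\qedhere
\end{align*}
\end{proof}

Fix an $\omega_Y$-compatible almost complex structure $J$ on $Y$ which is the
given complex structure on $U$ and is generic outside $U$. An \emph{irreducible
curve} $C$ is the image of a simple $J$-holomorphic map from a closed connected
surface, whose genus we denote by $g(C)$. A class is \emph{effective} if it is
Poincar\'e dual to a sum, possibly empty, of irreducible curves with positive
integer coefficients. We use the following known facts.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(1)] For an irreducible curve $C$ we have
$1+\frac12(C^2+K_Y\cdot C)\ge g(C)$. If $C\not\subset U$, then also
$g(C)-1-K_Y\cdot C\ge0$.
\item[(2)] The class of a symplectic sphere of self-intersection $-1$ is
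effective.
\item[(3)] If $\chi(D)\ge1$, then $D$ or $K_Y-D$ is effective.
\item[(4)] A minimal closed symplectic $4$-manifold which is neither rational
nor ruled has $K^2\ge0$ and $K\cdot[\omega]\ge0$.
\end{enumerate}
\end{theorem}

Statement (1) is the adjunction inequality together with the nonnegativity of
the index for generic $J$; for (1) and (2) see \cite{W}. Statement (3) holds
for every compatible $J$ when $b_1=0$ and $b^+=1$. It combines the wall
crossing formula \cite{KM} with Taubes' theorem \cite{T}; see also
\cite[\S2]{LL}. Statement (4) is due to Taubes \cite{T} and Liu \cite{Liu}.

\begin{lemma}\label{degree}
Every irreducible curve $C\not\subset\Sigma$ has $\deg C\ge3$. So does every
symplectic sphere of self-intersection $-1$ in $Y$.
\end{lemma}

\begin{proof}
By the maximum principle $C\not\subset U$. Hence $\int_C\omega_0>0$, that is,
$\deg C>0$. By Theorem \ref{known}(1),
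\begin{equation}\label{adj}
\chi(C)\ge g(C)-K_Y\cdot C\ge1.
\end{equation}
By Lemma \ref{compare}, $\chi_G(E(C))\ne0$. So $\deg C\neq1,2$ by Proposition
\ref{pos}(2).

The class of a symplectic $(-1)$-sphere is effective and is negative on $K_Y$.
It therefore has a component which is not in $\Sigma$.
\end{proof}

\begin{proposition}\label{minimal}
\begin{enumerate}
\item[(1)] If $K_Y^2\ge0$, then $Y$ is minimal. It has $\kappa=1$ if $K_Y^2=0$,
and $\kappa=2$ if $K_Y^2>0$.
\item[(2)] If $K_Y^2<0$ and $Y$ is not rational, then $K_Y^2=-1$, and $Y$ is
the blow-up at one point of a minimal manifold with $\kappa=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $\deg K_Y=3$, the class $K_Y$ is a nonzero element of the closed positive
cone. Thus $K_Y\cdot[\omega_Y]>0$, and only minimality needs proof. Suppose
that $B$ is a symplectic $(-1)$-sphere. Then
$$(K_Y-B)^2=K_Y\cdot(K_Y-B)=K_Y^2+1>0,$$
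so $K_Y-B$ lies in the positive cone and has positive degree. Hence
$\deg B<3$, contrary to Lemma \ref{degree}.

(2) Blow down disjoint symplectic $(-1)$-spheres $B_1,\dots,B_k$ to reach a
minimal model. It is not rational, and it is not ruled since $b_1=0$. By
Theorem \ref{known}(4), its canonical class $K'=K_Y-\sum B_i$ lies in the
closed positive cone. In particular $k\ge1$. By Lemma \ref{degree},
$0\le\deg K'\le3-3k$. So $k=1$ and $\deg K'=0$. A class of degree $0$ in the
closed positive cone is torsion, and the assertion follows.
\end{proof}

\medskip
\section{The Case : $G$ cyclic}

In this section $G$ is cyclic of order $n>1$, and our aim is the following:

\begin{proposition}\label{cyclic}
The tangent representations of $G$ are those of a linear action on
$\bbC\bbP^2$, and one of the cases \textup{(1), (2), (5), (6), (7)} of Theorem
\ref{main} holds.
\end{proposition}

The proof is divided into four lemmas. By Proposition \ref{three}, all
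nontrivial elements of $G$ have the same fixed points $P_1,P_2,P_3$. Let
$\alpha_i,\beta_i$ be the characters of $G$ on $T^*_{P_i}X$. They are faithful.
We regard
$$c_i=\frac1{(1-\alpha_i)(1-\beta_i)}$$
as a function on $G\setminus\{1\}$.

\begin{lemma}\label{linear}
Assume that there is a $G$-line bundle $L$ of degree $1$, and let $\lambda_i$
be its character at $P_i$. Then
$$\{\alpha_i,\beta_i\}=\{\lambda_i/\lambda_j,\ \lambda_i/\lambda_k\}
\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
Thus the tangent representations are those of
$\bbP(\lambda_1\oplus\lambda_2\oplus\lambda_3)$.
\end{lemma}

\begin{proof}
Proposition \ref{pos}, applied to $\calO$, $L$ and $L^2$, gives
\begin{equation}\label{moments}
\sum c_i=1,\qquad\sum c_i\lambda_i=0,\qquad\sum c_i\lambda_i^2=0.
\end{equation}
Hence $\sum_ic_i(1-\lambda_i/\lambda_2)(1-\lambda_i/\lambda_3)=1$. Only the
term $i=1$ survives. With $\gamma=\lambda_1/\lambda_2$ and
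$\gamma'=\lambda_1/\lambda_3$, we get
$(1-\alpha_1)(1-\beta_1)=(1-\gamma)(1-\gamma')$. This also holds at the
identity of $G$, so
$$\alpha_1\beta_1+\gamma+\gamma'=\gamma\gamma'+\alpha_1+\beta_1$$
as representations. The character $\alpha_1\beta_1$ is different from
$\alpha_1$ and $\beta_1$. It therefore equals $\gamma\gamma'$, and
$\{\alpha_1,\beta_1\}=\{\gamma,\gamma'\}$. The other two points are treated in
the same way.
\end{proof}

\begin{lemma}\label{exist}
If $9\nmid n$ or $n=9$, then there is a $G$-line bundle of degree $1$.
\end{lemma}

\begin{proof}
Suppose not. Since $\deg K_X=3$, all degrees of $G$-line bundles are then
divisible by $3$. Put $h=\frac n9\overline{K_Y}$. By \eqref{bar},
$h\cdot D=\frac13\deg D\in\bbZ$ for all $D\in H^2(Y,\bbZ)$. By Poincar\'e
duality $h$ comes from an integral class, which we again call $h$. So
$h^2=n/9$ is an integer. This settles the case $9\nmid n$.

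Let $n=9$. By the case just settled and Lemma \ref{linear}, the subgroup of
order $3$ has type $\frac13(1,2)$ at each $P_i$. So each singular point of $Z$
is either $\frac19(1,2)=\frac19(1,5)$, with chain $[5,2]$ and $(K_Y)_z^2=-2$,
or $\frac19(1,8)$, with a chain of eight $(-2)$-curves. If $k$ points are of
the first kind, then \eqref{noether} and \eqref{bar} give
$$9-2k-8(3-k)=K_Y^2=1-2k.$$
Hence $k=2$. Let $P_1$ be the point of type $\frac19(1,8)$.

The class $h$ is trivial on $U$, so $E(h)$ has trivial characters at the $P_i$.
It has degree $3$. Thus $\eta=K_X\otimes E(h)^{-1}$ has degree $0$, and its
character $\alpha_i\beta_i$ at $P_i$ is trivial for $i=1$ and of order $3$ for
$i=2,3$. Let $\sigma$ be the generator with $\alpha_1(\sigma)=\exp(2\pi i/9)$.
By \eqref{lef},
$$\frac13\sum_{j=0}^2\chi_G(\eta^j)(\sigma)=c_1(\sigma)
=\frac{1}{4\sin^2(\pi/9)}>1.$$
But each $\chi_G(\eta^j)$ is a representation of dimension $1$ by Proposition
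\ref{pos}(1). So the left side has absolute value at most $1$, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
If there is a $G$-line bundle $L$ of degree $1$, then $K_Y^2\ge-2$.
\end{lemma}

\begin{proof}
We first construct a class $D$ of degree $-1$ with $D^2=K_Y\cdot D=-1$. By
Lemma \ref{linear}, there are linear coordinates $(t,u)$ at $P_2$ with
characters $(\lambda_2/\lambda_3,\lambda_2/\lambda_1)$, and $(t',u')$ at $P_3$
with characters $(\lambda_3/\lambda_2,\lambda_3/\lambda_1)$. Write
$$\lambda_2/\lambda_1=(\lambda_2/\lambda_3)^q,\qquad
\lambda_3/\lambda_1=(\lambda_3/\lambda_2)^{q'},\qquad 0<q,q'<n.$$
Then $q+q'\equiv1 \pmod n$, so
\begin{equation}\label{qq}
q+q'=n+1.
\end{equation}

The $G$-line bundle $L^{-1}\otimes\lambda_1$ has characters
$1,\lambda_1/\lambda_2,\lambda_1/\lambda_3$ at $P_1,P_2,P_3$. So it is trivial
near $P_1$, and it is the bundle of the divisor $\{u=0\}$ near $P_2$ and of
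$\{u'=0\}$ near $P_3$. It descends to $Y\setminus\Sigma$. Extend it trivially
over the first chain, and over the other two by the strict transforms of the
images of these divisors. Let $D$ be its first Chern class. Then
$E(D)=L^{-1}\otimes\lambda_1$ and $\deg D=-1$.

Consider the toric resolution of $\frac1n(1,q)$ (see \cite[\S2.6]{F}). The
strict transform of the image of $\{u=0\}$ meets the chain once, in the end
curve given by the vector $\frac1n(1,q)$. This curve has coefficient $q/n$ in
the total transform, and discrepancy $(1+q)/n-1$. The same holds at $P_3$ with
$q'$. By \eqref{bar} and \eqref{qq},
\begin{equation}\label{D}
D^2=\frac{1-q-q'}n=-1,\qquad
K_Y\cdot D=-\frac3n+\frac{2+q+q'}{n}-2=-1.
\end{equation}

Thus $\chi(D)=1$. A class of negative degree is not effective, so $K_Y-D$ is
effective by Theorem \ref{known}(3). It has degree $4$. By Lemma \ref{degree},
$$K_Y-D=C+\Delta,$$
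where $C$ is a single irreducible curve not in $\Sigma$, and $\Delta\ge0$ is
supported on $\Sigma$.

We have $E(C)=K_X\otimes L\otimes\lambda_1^{-1}$, and we compute its index.
Expand $\prod_j(1-\lambda_i/\lambda_j)=0$, multiply by $c_i/\lambda_i$, and sum
over $i$. By \eqref{moments}, this gives
$\sum c_i/\lambda_i=\sum1/\lambda_j$. Since $\overline{c_i}=\alpha_i\beta_ic_i$,
complex conjugation yields
$$\chi_G(E(C))=\sum_ic_i\,\alpha_i\beta_i\,\lambda_i/\lambda_1
=1+\lambda_2/\lambda_1+\lambda_3/\lambda_1$$
on $G\setminus\{1\}$. The two ends of this equality also agree at the identity,
where both are $3$. So the trivial representation occurs exactly once, and
$\chi(C)\le1$ by Lemma \ref{compare}. By \eqref{adj},
$K_Y\cdot C\ge g(C)-1\ge-1$. Therefore
$$K_Y^2+1=K_Y\cdot(K_Y-D)=K_Y\cdot C+K_Y\cdot\Delta\ge-1.$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{list}
Let $\bbZ/n\bbZ$ act on $\bbC\bbP^2$ by $\mathrm{diag}(1,\zeta,\zeta^a)$, where
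$\zeta$ is a primitive $n$-th root of unity and $a(a-1)$ is prime to $n$.
Assume that the minimal resolution of the quotient has $N\le11$ exceptional
curves. Then, up to the order of the coordinates and the choice of $\zeta$,
$$(n,a)=(3,2),\ (5,2),\ (7,2),\ (7,3)\ \text{or}\ (11,3).$$
\end{lemma}

\begin{proof}
The resolution is a smooth toric surface. Its boundary consists of the $N$
exceptional curves, with self-intersections $-b_i$, and the strict transforms
of the three coordinate lines. The latter are $(-1)$-curves, by the computation
of $D^2$ in \eqref{D}. The self-intersections of all boundary curves add up to
$12-3(N+3)$ (see \cite[\S2.5]{F}). Hence
$$\sum(b_i-1)=2N-6\le16.$$
So one of the three chains has $\sum(b_i-1)\le5$. Its determinant is $n$. Up to
reversal, the chains with sum exactly $5$ are
\begin{gather*}
[6],\ [5,2],\ [4,3],\ [4,2,2],\ [2,4,2],\ [3,3,2],\ [3,2,3],\\
[3,2,2,2],\ [2,3,2,2],\ [2,2,2,2,2],
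\end{gather*}
with determinants $6,9,11,10,12,13,12,9,11,6$. The determinant increases with
each $b_i$, so $n\le13$. Also $n$ is odd, since $a(a-1)$ is even.

The singular points are $\frac1n(1,a)$, $\frac1n(1,1-a)$ and
$\frac1n(1,1-a^{-1})$. Permutations of the coordinates act on $a$ through
$a\mapsto1-a$ and $a\mapsto a^{-1}$. The following table lists all orbits for
$n\le13$, with $2^k$ standing for $k$ entries equal to $2$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c}
n & a & \text{chains} & N\\ \hline
3 & 2 & 3\times[2,2] & 6\\
5 & 2,3,4 & 2\times[3,2],\ [2^4] & 8\\
7 & 2,4,6 & 2\times[4,2],\ [2^6] & 10\\
7 & 3,5 & 3\times[3,2,2] & 9\\
9 & 2,5,8 & 2\times[5,2],\ [2^8] & 12\\
11 & 2,6,10 & 2\times[6,2],\ [2^{10}] & 14\\
11 & 3,4,5,7,8,9 & [4,3],\ [3,2^4],\ [2,3,2,2] & 11\\
13 & 2,7,12 & 2\times[7,2],\ [2^{12}] & 16\\
13 & 3,5,6,8,9,11 & [5,2,2],\ [3,2^5],\ [3,3,2] & 12\\
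13 & 4,10 & 3\times[4,2,2,2] & 12
\end{array}$$
The rows with $N\le11$ are those in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclic}]
Assume first that $9\nmid n$ or $n=9$. By Lemmas \ref{exist} and \ref{linear},
the tangent representations are linear. By Lemma \ref{key} and
\eqref{noether}, $N\le11$. So Lemma \ref{list} applies. In particular $n\ne9$.
Passing to a subgroup, we see that $9\mid n$ is impossible, so our assumption
always holds. The singularities and $K_Y^2=9-N$ are read from the table, and
the assertions on $Y$ follow from Proposition \ref{minimal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Proposition \ref{cyclic} excludes the orders $13$ and $19$, and with them cases
(5)(i), (5)(ii) and (6) of \cite{C2}. The rotation numbers in cases (3)(iii)
and (4)(i) are $(2,3),(2,6),(4,6)$ modulo $7$ and $(2,3),(2,10),(3,1)$ modulo
$11$. They are not linear, because the six rotation numbers of a linear action
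are permuted by a change of sign.
\end{proof}

\medskip
\section{The Case : $G$ non-cyclic}

The following proposition finishes the proof of Theorem \ref{main}, and hence
of Corollary \ref{cor1}.

\begin{proposition}\label{noncyclic}
If $G$ is not cyclic, then case \textup{(3)} or \textup{(4)} of Theorem
\ref{main} holds.
\end{proposition}

\begin{proof}
Let $Z$ have $k$ singular points, with local groups of orders $n_1,\dots,n_k$.
By Corollary \ref{odd} and Proposition \ref{cyclic}, each $n_i$ is $3$, $5$,
$7$ or $11$. Count the pairs $(\sigma,P)$ with $\sigma\ne1$ and $\sigma P=P$.
By Proposition \ref{three},
$$\sum_{i=1}^k\Big(1-\frac1{n_i}\Big)=3\Big(1-\frac1{|G|}\Big).$$
Since $n_i<|G|$, we have $k>3$. Since $n_i\ge3$, we have $k<5$. Thus $k=4$ and
\begin{equation}\label{four}
\sum_{i=1}^4\frac1{n_i}=1+\frac3{|G|}.
\end{equation}
As $\frac13+\frac35<1$, at most two of the $n_i$ exceed $3$.

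Suppose that $H$ is a stabilizer of order greater than $3$. All nontrivial
stabilizers have prime order, so $H$ is the full stabilizer of each of its
three fixed points. These points cannot lie in three different orbits. An
element of $G$ taking one of them to another normalizes $H$. It has odd order,
so it permutes the three points cyclically. Hence the three singular points of
$X/H$ are of the same type. By Proposition \ref{cyclic}, $|H|=7$ and the type
is $\frac17(1,3)$.

Since $\frac23+\frac27<1$, equation \eqref{four} leaves two possibilities:
$(n_i)=(3,3,3,3)$ with $|G|=9$, and $(n_i)=(3,3,3,7)$ with $|G|=21$. The
non-cyclic groups of these orders are $(\bbZ/3\bbZ)^2$ and $7:3$. The points of
order $3$ have type $\frac13(1,2)$ by Proposition \ref{cyclic}. So $N=8$ and
$N=9$ respectively, and we conclude by \eqref{noether} and Proposition
\ref{minimal}(1).
\end{proof}

\begin{remark}
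For a complex fake projective plane, Theorem \ref{main} gives
$|\Aut(X)|\le21$ without uniformization or arithmetic. Proposition
\ref{minimal} also replaces the computer enumeration by which the minimality of
$Y$ is proved in \cite{K}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $X$ be homotopy equivalent to a complex fake projective plane $X_0$, the
quotient of the ball by a lattice $\Gamma$. Then $X$ is aspherical and $\Gamma$
has trivial centre. By Borel's theorem (see \cite{CR}), a finite group acting
effectively on such a manifold injects into $\Out(\Gamma)$. By Mostow rigidity
\cite{M}, $\Out(\Gamma)$ is the isometry group of $X_0$. As $|G|$ is odd, $G$
acts holomorphically on $X_0$. By \cite{PY} and \cite{CS}, this excludes cases
(5) and (7).

Let $|G|=7$. For both actions, the group of lifts to the universal cover is the
preimage $\overline\Gamma$ of $G$ in $\Aut(\Gamma)$. So the $G$-line bundles on
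$X$ and on $X_0$ are both classified by $H^2(\overline\Gamma,\bbZ)$. Both
actions have isolated fixed points. By Smith theory, a subgroup of order $7$ of
$\overline\Gamma$ therefore fixes exactly one point of either universal cover.
Thus the fixed points on $X$ and on $X_0$ both correspond to the
$\Gamma$-conjugacy classes of such subgroups. The character of a $G$-line
bundle at a fixed point is the restriction of its class to the corresponding
subgroup.

Take a $G$-line bundle of degree $1$ on $X_0$ (Lemma \ref{exist}). It
corresponds to one of degree $\pm1$ on $X$ with the same three characters. By
Lemma \ref{linear}, $X/G$ and $X_0/G$ have singular points of the same types.
These are $\frac17(1,3)$ by \cite[Theorem 1.1]{K}, which excludes case (6).
\end{proof}

\medskip\noindent
{\bf Question:} Does any of the cases (5), (6), (7) of Theorem \ref{main}
occur? By Corollary \ref{cor3}, an example would be a symplectic fake
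projective plane which is not homotopy equivalent to a complex one.

\end{document}
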